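\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\rtran}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\rev}[1]{\underline{#1}}
\newcommand{\ind}{\mathrel{\iota}}
\newcommand{\coind}{\mathrel{\mathsf{ci}}}
\newcommand{\ci}{\mathsf{ci}}
\newcommand{\cte}{\sharp}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Proc}{\mathsf{Proc}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\finex}{\hfill$\diamond$}

\begin{document}

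\title{Causal Safety and Liveness without Well-Foundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reversible concurrent system should allow an action to be undone exactly when none of its consequences remains. Lanese, Phillips and Ulidowski derived the two halves of this requirement, causal safety and causal liveness, from axioms on labelled transition systems with independence. One of their axioms, well-foundedness, excludes every system with a cycle or an infinite past. We prove that causal liveness holds without this axiom, and that no other hypothesis of their liveness theorem can be deleted. Causal safety and causal consistency can fail without it. For each of them we replace well-foundedness by a strictly weaker condition which is necessary and sufficient. Finally, in every causally consistent system satisfying the remaining basic axioms, we show that causal liveness for events is equivalent to a local axiom which mentions neither events nor independence. This last result strengthens the theory for well-founded systems too.
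\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a reversible model of computation, steps can be undone as well as performed. Such models are used in debugging, error recovery and simulation. When a system is concurrent there need not be a unique last step, so one has to decide which steps may be undone. The usual answer is the \emph{causal-consistent reversibility} of Danos and Krivine~\cite{DK04}, in which an action may be undone once nothing that depends on it remains.

Lanese, Phillips and Ulidowski~\cite{LPU} gave an axiomatic account of this idea. Their basic axioms are the square property (SP), independence of backward transitions (BTI), propagation of coinitial independence (PCI) and well-foundedness (WF). A system satisfying all four is called \emph{pre-reversible}. For such systems they study three properties:
\begin{description}
\item[Causal Consistency (CC)] paths with the same endpoints differ only by swaps of independent steps and by cancellations;
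\item[Causal Safety (CS)] an action which can be undone has no outstanding consequence;
\item[Causal Liveness (CL)] an action with no outstanding consequence can be undone.
\end{description}
Safety and liveness each have three versions, based on independence of transitions (subscript $\iota$), independence of events (subscript $\ci$) and an ordering of events (subscript $<$). The main theorems of~\cite{LPU} say that a pre-reversible system satisfies CC, CS$_\ci$ and CS$_<$; that it satisfies CS$_\iota$ and CL$_\iota$ if independence respects events (IRE); and that CL$_\ci$ and CL$_<$ are equivalent to a weak form of IRE, called BFCIRE. Later developments of the theory~\cite{APU24,ACPU26} also concern pre-reversible systems.

Two of these hypotheses are global. The first is WF, which forbids infinite backward computations, and hence all cycles. The proofs in~\cite{LPU} use it to return to an initial state and obtain CC, on which their proofs of safety and liveness then rest. The second is BFCIRE, which compares transitions that may lie arbitrarily far apart. We determine how much of WF is needed, and we make BFCIRE local. For this we introduce three axioms, stated informally here:
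\begin{description}
\item[No Forward Repetition (NFR)] no forward computation performs the same event twice;
\item[No Dependent Exit (NDE)] if $e$ and $f$ are distinct events which are not independent, then no forward computation, restricted to $e$ and $f$, reads $ffe$;
\item[Stability (ST)] if $a$ can be undone after undoing $b$, and also after undoing a different label $c$, then $a$ can be undone at once.
\end{description}

\begin{theorem}\label{thm:main}
Let a labelled transition system with independence satisfy SP, BTI and PCI.
\begin{enumerate}
\item IRE implies CL$_\iota$. Moreover, BFCIRE is equivalent to CL$_\ci$ and implies CL$_<$.
\item CS$_\ci$ is equivalent to NDE. Together, NDE and IRE imply CS$_\iota$.
\item Two paths with the same endpoints are causally equivalent iff every label has the same net number of occurrences in both. CC is equivalent to NFR.
\item If NFR holds, then so do CS$_\ci$ and CS$_<$, and each of BFCIRE, CL$_\ci$ and CL$_<$ is equivalent to ST.
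\end{enumerate}
\end{theorem}

The implications $\text{WF}\Rightarrow\text{NFR}\Rightarrow\text{NDE}$ hold and are strict, and NDE can fail. So Theorem~\ref{thm:main} contains the results on pre-reversible systems quoted above, and extends them to cyclic systems such as safe marked graphs, where CC is false. Table~\ref{t:compare} compares the hypotheses.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Property} & \textbf{Using, in~\cite{LPU}} & \textbf{Using, here} & \textbf{Proved in}\\
\hline
CL$_\iota$ & WF, IRE & IRE & Thm.~\ref{thm:live}\\
CL$_\ci$ & WF, BFCIRE & BFCIRE (iff) & Thm.~\ref{thm:live}\\
CL$_<$ & WF, BFCIRE & BFCIRE & Thm.~\ref{thm:live}\\
CL$_\ci$, CL$_<$ & WF, BFCIRE & NFR, ST & Thm.~\ref{thm:local}\\
\hline
CS$_\iota$ & WF, IRE & NDE, IRE & Thm.~\ref{thm:safe}\\
CS$_\ci$ & WF & NDE (iff) & Thm.~\ref{thm:safe}\\
CS$_<$ & WF & NFR & Prop.~\ref{prop:ordered}\\
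\hline
CC & WF & NFR (iff) & Thm.~\ref{thm:CC}\\
\hline
\end{tabular}
\end{center}
\caption{Hypotheses used in addition to SP, BTI and PCI. The proof of CC from WF in~\cite{LPU} does not need PCI, whereas our characterisation of CC uses it.}\label{t:compare}
\end{table}

Two definitions need care once WF is gone. The first is that of an event. There are two definitions in~\cite{LPU}, which agree on pre-reversible systems, and we extend the simplified one. All our results also hold for the other, provided that no two forward transitions have the same source and the same target (Remarks~\ref{rem:events} and~\ref{rem:degenerate}). The second is the ordering of events, which~\cite{LPU} defines using initial states. We use a formulation which needs no initial state and agrees with theirs under WF.

The main new tool replaces the appeal to CC. For two events which are not independent, every state determines which of the two happened more recently. This information changes along a path according to a linear equation in the net numbers of occurrences of the two events (Lemma~\ref{lem:flow}). Both safety and liveness are read off from that equation.

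Section~\ref{sec:ltsi} recalls the framework. Section~\ref{sec:basic} develops the consequences of SP, BTI and PCI, and describes causal equivalence. Section~\ref{sec:events} studies events and characterises CC. Safety and liveness are treated in Section~\ref{sec:CSCL}, and the local axiom in Section~\ref{sec:local}. Section~\ref{sec:cases} contains case studies. Related work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} concludes.

\section{Labelled Transition Systems with Independence}\label{sec:ltsi}

The notions in this section come from~\cite{LPU}, which builds on~\cite{SNW96}.

\begin{definition}[LTSI]
Let $\Proc$ be a set of states and $\Lab$ a set of labels. Fix a set of triples $t:P\tran a Q$ with $P,Q\in\Proc$ and $a\in\Lab$, the \emph{forward transitions}. Each has a reverse $\rev t:Q\tran{\rev a}P$, called a \emph{backward transition} and also written $Q\rtran a P$. Reversing twice is the identity. These data, with an irreflexive symmetric relation $\ind$ on the set of all forward and backward transitions, form a \emph{labelled transition system with independence} (LTSI).
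\end{definition}

We use $\alpha,\beta$ for labels of either direction, and call $a$ the \emph{underlying} label of both $a$ and $\rev a$. A \emph{path} is a finite sequence of consecutive transitions of either direction. We write $\varepsilon$ for an empty path and $\rev r$ for the path $r$ traversed in reverse. A path is \emph{forward} or \emph{backward} if all its transitions are, and it is a \emph{loop} if it ends where it starts. Paths are \emph{coinitial} if they share their source, and \emph{cofinal} if they share their target. The number of transitions of $r$ labelled $a$, minus the number labelled $\rev a$, is written $\cte(r,a)$.

A \emph{diamond} $(t,u,u',t')$ consists of transitions
\[
t:P\tran\alpha Q,\qquad u:P\tran\beta R,\qquad u':Q\tran\beta S,\qquad t':R\tran\alpha S,
\]
where the states need not be distinct. Its \emph{corners} are the coinitial pairs $\{t,u\}$, $\{\rev t,u'\}$, $\{\rev{t'},\rev{u'}\}$ and $\{\rev u,t'\}$.

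\begin{definition}[Basic axioms]\leavevmode
\begin{description}
\item[Square property (SP)] coinitial transitions $t\ind u$ can be completed to a diamond $(t,u,u',t')$.
\item[Backward transitions are independent (BTI)] distinct coinitial backward transitions are independent.
\item[Propagation of coinitial independence (PCI)] in any diamond $(t,u,u',t')$, if $t\ind u$ then $u'\ind\rev t$.
\item[Well-foundedness (WF)] there is no infinite sequence of consecutive backward transitions.
\end{description}
An LTSI satisfying all four axioms is \emph{pre-reversible}. We call an LTSI \emph{locally reversible} if it satisfies SP, BTI and PCI.
\end{definition}

\begin{definition}[Causal equivalence]
The relation $\approx$ is the least equivalence on paths which is compatible with concatenation, has $t\rev t\approx\varepsilon$ for every transition $t$, and has $tu'\approx ut'$ for every diamond $(t,u,u',t')$ with $t\ind u$. We consider two properties.
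\begin{description}
\item[Causal consistency (CC)] $r\approx s$ for all coinitial and cofinal $r,s$.
\item[Unique transition (UT)] if $P\tran a Q$ and $P\tran b Q$ then $a=b$.
\end{description}
\end{definition}

We shall use the following results. They are Proposition~3.4, Lemma~4.4, Proposition~4.6, Proposition~3.9, and Proposition~3.8 with Corollary~3.12 of~\cite{LPU}, respectively.

\begin{proposition}[\cite{LPU}]\label{prop:known}
In a locally reversible LTSI:
\begin{enumerate}
\item\label{k:PL} for every path $r$ there are cofinal backward paths $p,q$ with $r\approx p\rev q$;
\item\label{k:opp} coinitial transitions labelled $\alpha$ and $\rev\alpha$ are not independent;
\item coinitial backward transitions with the same label are equal \textup{(backward label determinism, BLD)};
\item\label{k:count} if $r\approx s$ then $\cte(r,a)=\cte(s,a)$ for all $a$;
\item\label{k:CC} WF implies CC, and CC implies UT.
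\end{enumerate}
\end{proposition}

\begin{definition}[Events]\label{def:event}
Let $\sim$ be the least equivalence on transitions with $t\sim t'$ for every diamond $(t,u,u',t')$ whose four corners are independent pairs. Its classes $[t]$ are the \emph{events}, and $\rev{[t]}=[\rev t]$. Events $e,f$ are \emph{coinitially independent}, written $e\coind f$, if there are coinitial $t\in e$ and $u\in f$ with $t\ind u$. We write $\cte(r,e)$ for the number of occurrences in $r$ of transitions of $e$, minus the number of occurrences of transitions of $\rev e$.
\end{definition}

All transitions of an event have the same label, so each event is either forward or backward.

\begin{definition}[Further axioms]\leavevmode
\begin{description}
\item[Independence respects events (IRE)] if $t\sim t'\ind u$ then $t\ind u$.
\item[Backward-forward coinitial IRE (BFCIRE)] if $t:P\tran a Q$, $u:Q\tran b R$ and $[\rev t]\coind[u]$, then $\rev t\ind u$.
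\item[Independence of events is coinitial (IEC)] if $t\ind u$ then $[t]\coind[u]$.
\end{description}
\end{definition}

Under IRE, $[t]\coind[u]$ implies $t\ind u$; in particular IRE implies BFCIRE. Independence is \emph{label-generated} if there is an irreflexive symmetric relation on $\Lab$ such that two transitions are independent iff their underlying labels are related. In that case PCI and IRE hold, since opposite sides of a diamond have the same label.

\begin{remark}
Except in the examples and in Proposition~\ref{prop:needed}, all statements in Sections~\ref{sec:basic}--\ref{sec:local} concern a fixed locally reversible LTSI. We do not assume WF.
\end{remark}

\section{Basic Properties}\label{sec:basic}

\subsection{Squares}
We first describe events in terms of the transition graph. A \emph{square} is a diamond of forward transitions whose two labels are different.

\begin{lemma}\label{lem:square}
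Every corner of a square is an independent pair. Conversely, if $(t,u,u',t')$ is a diamond with $t\ind u$, then the forward versions of its four transitions form a square with the same corners.
\end{lemma}
\begin{proof}
In a square $(t,u,u',t')$, the transitions $\rev{t'}$ and $\rev{u'}$ have different labels, so they are independent by BTI. Three applications of PCI give the other corners.

For the converse, let $t,u$ have labels $\alpha,\beta$. Proposition~\ref{prop:known}(\ref{k:opp}) gives $\beta\neq\rev\alpha$. By PCI we have $u'\ind\rev t$, so it also gives $\beta\neq\alpha$. Hence the underlying labels are different. Opposite sides of the diamond have the same direction, so orienting all four forwards produces a square.
\end{proof}

Thus $\sim$ is generated by identifying opposite sides of squares, and their reverses. Using SP as well, $e\coind f$ holds iff some square has adjacent sides in the forward versions of $e$ and $f$. We shall use two consequences without further comment: reversing either event does not affect whether $e\coind f$; and if $e\coind f$ then $e$ and $f$ have different underlying labels.

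\begin{remark}\label{rem:events}
By Lemma~\ref{lem:square}, it is enough to require $t\ind u$ in Definition~\ref{def:event}. This is the simplified definition of events~\cite[Definition~4.8]{LPU}. The general one~\cite[Definition~4.1]{LPU} differs from ours only in ignoring squares $(t,u,u',t')$ in which $t$ and $u$ have the same target. Under UT there are no such squares. So the definitions agree under UT, and in particular under CC or WF.
\end{remark}

From now on $e,f$ denote forward events. We write $\ev(t)$ for the forward event containing $t$ or $\rev t$. A path \emph{involves} $e$ if it contains some $t$ with $\ev(t)=e$; for a backward path we also say that it \emph{undoes} $e$. A state \emph{can undo} $e$ if it is the target of a transition in $e$, and it \emph{can undo} a label $a$ if it is the target of a forward transition labelled $a$.

\begin{lemma}\label{lem:consec}
Let $t:P\tran a Q$ and $u:Q\tran b R$. If $\rev t\ind u$ then $R$ can undo $[t]$. If $a\neq b$ and $R$ can undo $a$, then $\rev t\ind u$.
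\end{lemma}
\begin{proof}
The first claim follows from SP and Lemma~\ref{lem:square}. For the second, apply BTI and SP to $\rev u$ and the backward $a$-transition from $R$. This gives a square containing $u$ and an $a$-transition with target $Q$. The latter is $t$ by BLD, so $\{\rev t,u\}$ is a corner of the square.
\end{proof}

The next lemma is~\cite[Lemma~4.19]{LPU}. We repeat the argument to show that WF plays no part in it.

\begin{lemma}[Ladder Lemma]\label{lem:ladder}
Let $t,t'\in e$. The sources of $t$ and $t'$ are joined by a path which involves only events $f$ with $f\coind e$. The same holds for their targets.
\end{lemma}
\begin{proof}
If $t,t'$ are opposite sides of a square, use the other two sides. In general, concatenate such paths along a chain of squares from $t$ to $t'$.
\end{proof}

\subsection{Causal equivalence}
A backward transition can be pushed along any backward path. This is the residual construction behind Keller's theorem~\cite{Kel75}, with events recorded as well as labels.

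\begin{lemma}[Strip Lemma]\label{lem:strip}
Let $x:Q\rtran a P$, and let $p$ be a backward path from $Q$ to $T$.
\begin{enumerate}
\item\label{s:absent} Suppose that $\rev a$ does not occur in $p$. Then $f\coind\ev(x)$ for every $f$ undone by $p$. There are $x':T\rtran a T'$ with $x'\sim x$, and a backward path $p'$ from $P$ to $T'$ with the same sequence of events as $p$, such that $xp'\approx px'$.
\item\label{s:present} Suppose that $p=p_1yp_2$, where $y$ is the first transition labelled $\rev a$. Then $y\sim x$. There is a backward path $p'$ from $P$ to $T$ with $xp'\approx p$, whose sequence of events is that of $p_1$ followed by that of $p_2$.
\end{enumerate}
In either case we call $p'$ the \emph{residual} of $p$ after $x$.
\end{lemma}
\begin{proof}
We prove (\ref{s:absent}) by induction on the length of $p$. The empty case is trivial. Let $p=zp_0$ with $z:Q\rtran b Q_1$ and $b\neq a$. By BTI and SP there are $z':P\rtran b P_1$ and $x_1:Q_1\rtran a P_1$ with $xz'\approx zx_1$. By Lemma~\ref{lem:square} we have $z'\sim z$, $x_1\sim x$ and $\ev(z)\coind\ev(x)$. The induction hypothesis for $x_1$ and $p_0$ gives $x'$ and $p_0'$, and we take $p'=z'p_0'$.

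For (\ref{s:present}), apply (\ref{s:absent}) to $x$ and $p_1$, obtaining $x'$ and $p_1'$. By BLD we have $x'=y$. Take $p'=p_1'p_2$.
\end{proof}

We can now prove a converse of Proposition~\ref{prop:known}(\ref{k:count}). It is the form of causal consistency which holds in every locally reversible LTSI.

\begin{theorem}\label{thm:count}
Let $r,s$ be coinitial and cofinal. Then $r\approx s$ iff $\cte(r,a)=\cte(s,a)$ for every label $a$.
\end{theorem}
\begin{proof}
Only the implication from right to left needs proof. Suppose first that $r,s$ are backward. They have the same length, on which we use induction. If $r=xr_0$, then the label of $x$ occurs in $s$. By Lemma~\ref{lem:strip}(\ref{s:present}), $s\approx xs_0$ for a backward path $s_0$. Now $r_0,s_0$ are coinitial and cofinal, with the same label counts. Hence $r_0\approx s_0$, and $r\approx s$.

In general, write the loop $r\rev s$ as $r\rev s\approx p\rev q$ with $p,q$ backward, by Proposition~\ref{prop:known}(\ref{k:PL}). Then $p,q$ are coinitial and cofinal, and they have the same label counts. By the first case $p\approx q$. Hence $r\rev s\approx\varepsilon$, and $r\approx r\rev ss\approx s$.
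\end{proof}

\section{Events}\label{sec:events}

\subsection{Counting events in the past}
Without WF there may be no initial state from which to count occurrences of events. We count backwards from the current state instead.

\begin{definition}
The \emph{height} $h_e(Q)\in\mathbb N\cup\{\infty\}$ is the supremum, over all backward paths $p$ from $Q$, of the number of times $p$ undoes $e$.
\end{definition}

\begin{lemma}\label{lem:height}
If $r$ is a path from $Q$ to $R$, then $h_e(R)=h_e(Q)+\cte(r,e)$, where $\infty+k=\infty$ for all $k\in\mathbb Z$.
\end{lemma}
\begin{proof}
It suffices to treat one forward transition $t$ from $Q$ to $R$. Put $\delta=\cte(t,e)\in\{0,1\}$. Prefixing $\rev t$ to backward paths from $Q$ gives $h_e(R)\geq h_e(Q)+\delta$. If a backward path from $R$ undoes $e$ exactly $n$ times, then its residual after $\rev t$ does so at least $n-\delta$ times. Hence $h_e(R)\leq h_e(Q)+\delta$.
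\end{proof}

\begin{definition}[Ordering of events]\label{def:order}
Let $e\leq f$ iff $h_f(Q)>0$ implies $h_e(Q)>0$ for all states $Q$. Let $e<f$ iff $e\leq f$ and $e\neq f$.
\end{definition}

This is a preorder. In~\cite[Definition~4.23]{LPU}, $e\leq f$ means that $\cte(r,f)>0$ implies $\cte(r,e)>0$ for every path $r$ whose source has no backward transition. If such a path ends at $Q$, then $\cte(r,e)=h_e(Q)$ by Lemma~\ref{lem:height}. Under WF every state is the target of such a path, so the two definitions agree.

\begin{definition}
\textbf{No forward repetition (NFR)}: $\cte(s,e)\leq1$ for every forward path $s$ and every forward event $e$.
\end{definition}

Under NFR all heights are $0$ or $1$. By Lemma~\ref{lem:height}, $h_e$ is then $0$ at the source and $1$ at the target of every transition in $e$.

\begin{theorem}\label{thm:CC}
CC holds iff NFR holds.
\end{theorem}
\begin{proof}
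Assume NFR, and let $r,s$ be coinitial and cofinal. Heights are finite, so Lemma~\ref{lem:height} gives $\cte(r,e)=\cte(s,e)$ for every $e$. Summing over the events with label $a$ gives $\cte(r,a)=\cte(s,a)$. Hence $r\approx s$ by Theorem~\ref{thm:count}.

Suppose that NFR fails. Then there is a forward path $tst'$ with $t,t'$ in the same event, with label $a$, say. By Lemma~\ref{lem:ladder} there is a path $w$ from the target of $t'$ to the target of $t$ in which neither $a$ nor $\rev a$ occurs. The loop $st'w$ has $\cte(st'w,a)\geq1$, so it is not causally equivalent to $\varepsilon$.
\end{proof}

In particular WF implies NFR, by Proposition~\ref{prop:known}(\ref{k:CC}).

\subsection{Pairs of dependent events}
Call forward events $e,f$ \emph{dependent} if $e\neq f$ and not $e\coind f$. The next lemma says that, as far as two dependent events are concerned, the whole LTSI behaves like a graph with three vertices and two edges.

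\begin{lemma}[Flow Lemma]\label{lem:flow}
Let $e,f$ be dependent. There are a function $\tau:\Proc\to\{e,f,\bot\}$ and elements $e^-,f^-\in\{e,f,\bot\}$ such that, for $g\in\{e,f\}$:
\begin{enumerate}
\item\label{f:def} $\tau(Q)=g$ iff there is a backward path from $Q$ on which $g$ is the first of the events $e,f$ to be undone;
\item\label{f:step} every transition in $g$ goes from a state where $\tau=g^-$ to a state where $\tau=g$;
\item\label{f:eq} for every path $r$ from $Q$ to $R$,
\begin{equation}\label{eq:flow}
\gen{\tau(R)}-\gen{\tau(Q)}=\cte(r,e)\bigl(\gen e-\gen{e^-}\bigr)+\cte(r,f)\bigl(\gen f-\gen{f^-}\bigr)\tag{F}
\end{equation}
in the free abelian group with basis $\gen e,\gen f,\gen\bot$;
\item\label{f:order} if $f^-=e$ then $e<f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $Q$ \emph{meets} $g$ if the condition on the right of (\ref{f:def}) holds. We observe:
\begin{quote}
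$(*)$ if $x$ is a backward transition from $Q$ to $P$ and $\ev(x)\notin\{e,f\}$, then $Q$ meets $g$ iff $P$ meets $g$.
\end{quote}
Indeed, a witness for $P$ can be prefixed by $x$. Conversely, the residual after $x$ of a witness for $Q$ has the same sequence of events, except perhaps for one occurrence of $\ev(x)$, so it is a witness for $P$.

Suppose that some state meets both $e$ and $f$. Follow the witness for $e$ until just before it first undoes $e$. We reach a state $Q$ having a backward transition $x$ with $\ev(x)=e$. By $(*)$, $Q$ still meets $f$, so some backward path $p$ from $Q$ undoes $f$ but not $e$. Case (\ref{s:present}) of Lemma~\ref{lem:strip} cannot apply to $x$ and $p$, since $p$ does not undo $e$. Case (\ref{s:absent}) then gives $f\coind e$, a contradiction.

So we may define $\tau(Q)$ to be the event which $Q$ meets, or $\bot$ if there is none. This gives (\ref{f:def}). By $(*)$, $\tau$ is constant along any path which involves neither $e$ nor $f$.

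The target of a transition in $g$ clearly meets $g$. By Lemma~\ref{lem:ladder}, the sources of any two transitions in $g$ are joined by a path involving only events coinitially independent of $g$. Neither $e$ nor $f$ is such an event. Hence $\tau$ has the same value at all these sources, and we call this value $g^-$. This gives (\ref{f:step}).

Equation~\eqref{eq:flow} holds for a single transition, by (\ref{f:step}) and $(*)$. Summing along $r$ gives (\ref{f:eq}).

For (\ref{f:order}), let $h_f(Q)>0$. Some backward path from $Q$ ends by undoing $f$, and so ends in a state where $\tau=f^-=e$. By (\ref{f:def}) it can be extended to undo $e$. Hence $h_e(Q)>0$.
\end{proof}

\section{Causal Safety and Causal Liveness}\label{sec:CSCL}

We state the six properties of~\cite[Definitions~5.1, 5.19 and~5.37]{LPU} in a common format.

\begin{definition}\label{def:CSCL}
A \emph{test} is a pair $(t_0,r)$, where $t_0:P\tran a Q$ is a forward transition and $r$ is a path from $Q$ to some $R$ with $\cte(r,[t_0])=0$. The test is \emph{undoable} if $R$ can undo $[t_0]$. Consider the following conditions on a test:
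\begin{itemize}
\item[($\iota$)] $\rev{t_0}\ind t$ for every $t$ in $r$ with $\cte(r,[t])>0$;
\item[($\ci$)] $[\rev{t_0}]\coind g$ for every event $g$, forward or backward, with $\cte(r,g)>0$;
\item[($<$)] $[t_0]\not<f$ for every forward event $f$ with $\cte(r,f)>0$.
\end{itemize}
For $\star\in\{\iota,\ci,<\}$ we define:
\begin{description}
\item[Causal safety (CS$_\star$)] every undoable test satisfies $(\star)$.
\item[Causal liveness (CL$_\star$)] every test satisfying $(\star)$ is undoable.
\end{description}
\end{definition}

Since $\coind$ is unaffected by reversal, ($\ci$) says that $[t_0]\coind f$ for every forward event $f$ with $\cte(r,f)\neq0$.

\subsection{Causal liveness}\label{sub:live}
The following lemma identifies the events that can stand in the way of undoing $t_0$.

\begin{lemma}[Rollback Lemma]\label{lem:rollback}
Let $(t_0,r)$ be a test, where $r$ goes from $Q$ to $R$, and let $e=[t_0]$. There is a forward path $s$ to $R$ from a state which can undo $e$, such that every event $f$ involved in $s$ satisfies one of the following:
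\begin{enumerate}
\item[(a)] $e\coind f$;
\item[(b)] $\cte(r,f)=1$ and $e<f$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:height}, $h_e(R)=h_e(Q)\geq1$. So some backward path from $R$ undoes $e$. Let $q$ be the part of it before $e$ is first undone, and put $s=\rev q$.

Let $f$ be undone by $q$, and suppose that (a) fails. Since $f\neq e$, the two events are dependent, and Lemma~\ref{lem:flow} applies. We have $\tau(Q)=e$. We also have $\tau(R)=f$, because $q$ undoes $f$ but not $e$. As $\cte(r,e)=0$, equation~\eqref{eq:flow} becomes
\[
\gen f-\gen e=\cte(r,f)\bigl(\gen f-\gen{f^-}\bigr).
\]
The coefficient of $\gen e$ shows that $f^-=e$ and $\cte(r,f)=1$. Then $e<f$ by Lemma~\ref{lem:flow}(\ref{f:order}).
\end{proof}

\begin{theorem}\label{thm:live}
In a locally reversible LTSI:
\begin{enumerate}
\item\label{l:iota} IRE implies CL$_\iota$;
\item\label{l:ci} BFCIRE holds iff CL$_\ci$ holds;
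\item\label{l:ord} BFCIRE implies CL$_<$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove the three liveness claims together. Let $(t_0,r)$ be a test satisfying the relevant condition, put $e=[t_0]$, and take $s$ from Lemma~\ref{lem:rollback}. The first state of $s$ can undo $e$, and we show by induction that all its states can. Let $u$ be a transition of $s$, and let $x\in\rev e$ be coinitial with $u$. By Lemma~\ref{lem:consec} it suffices to prove $x\ind u$. Put $f=[u]$.

Assume IRE and ($\iota$). In case (a) we have $[x]\coind[u]$, so $x\ind u$ by IRE. In case (b), $r$ contains a transition $t\in f$, and $\cte(r,[t])>0$. By ($\iota$) we have $x\sim\rev{t_0}\ind t\sim u$. Hence $x\ind u$ by IRE.

Assume BFCIRE and either ($\ci$) or ($<$). Under ($\ci$), case (b) implies case (a). Under ($<$), case (b) is impossible. Either way $[x]\coind[u]$, and BFCIRE gives $x\ind u$.

It remains to derive BFCIRE from CL$_\ci$, which we do as in~\cite[Theorem~5.29]{LPU}. Let $t:P\tran a Q$ and $u:Q\tran b R$ with $[\rev t]\coind[u]$. Then $a\neq b$, and $(t,u)$ is a test satisfying ($\ci$). So $R$ can undo $a$, and $\rev t\ind u$ by Lemma~\ref{lem:consec}.
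\end{proof}

In~\cite[Theorem~5.6]{LPU}, CL$_\iota$ is derived from SP, BTI, PCI, IRE and WF. The last of these is the only one that can be deleted.

\begin{proposition}\label{prop:needed}
For each of SP, BTI, PCI and IRE there is an LTSI which satisfies WF and the other three axioms, but not CL$_\iota$.
\end{proposition}
\begin{proof}
The systems below are finite and have no forward cycles, so WF holds.

\textbf{SP:} Take $t_0:P\tran a Q$ and $u:Q\tran b R$, with label-generated independence relating $a$ and $b$. Then BTI, PCI and IRE hold. The test $(t_0,u)$ satisfies ($\iota$) and is not undoable.

\textbf{BTI:} Take $t_0:P\tran a Q$ together with
\[
Q\tran b X,\quad R\tran b X,\quad Q\tran c Y,\quad R\tran c Y,\quad X\tran c S,\quad Y\tran b S,
\]
with label-generated independence relating $b$ and $c$. There are two squares, with sources $Q$ and $R$. Every coinitial independent pair is a corner of one of them, so SP holds. The three forward $b$-transitions form one event. Hence every event has count $0$ on the path $r:Q\tran b X\tran{\rev b}R$, and $(t_0,r)$ satisfies ($\iota$). But $R$ has no backward transition.

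\textbf{PCI:} Take a square $(t,u,u',t')$ on four distinct states, with $\{\rev{t'},\rev{u'}\}$ as the only independent pair. Then SP and BTI hold. Events are singletons, so IRE holds. The test $(t',\rev{u'})$ satisfies ($\iota$), and it is not undoable because $t\not\sim t'$.

\textbf{IRE:} A pre-reversible LTSI without CL$_\iota$ is given in~\cite[Example~5.8]{LPU}.
\end{proof}

\begin{remark}\label{rem:degenerate}
If events are defined as in~\cite[Definition~4.1]{LPU}, then Theorem~\ref{thm:live} holds under UT, by Remark~\ref{rem:events}. Some such proviso is then necessary. Take two states $P,Q$, with forward transitions labelled $a$ and $b$ from each to the other, and label-generated independence relating $a$ and $b$. This LTSI satisfies SP, BTI, PCI and IRE. That definition ignores all its squares, so it makes every event a singleton. The test $(P\tran a Q,\;Q\tran b P)$ would then satisfy ($\iota$) without being undoable.
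\end{remark}

\subsection{Causal safety}\label{sub:safe}
Safety does need a substitute for WF. The Flow Lemma yields the weakest one.

\begin{definition}
\textbf{No dependent exit (NDE)}: there are no dependent events $e,f$ and forward path $u_1s_1u_2s_2t$ such that $u_1,u_2\in f$, $t\in e$, and the paths $s_1,s_2$ involve neither $e$ nor $f$.
\end{definition}

Clearly NFR implies NDE.

\begin{theorem}\label{thm:safe}
In a locally reversible LTSI:
\begin{enumerate}
\item CS$_\ci$ holds iff NDE holds;
\item NDE and IRE together imply CS$_\iota$;
\item CS$_\iota$ and IEC together imply NDE.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that NDE fails, with witnesses $e$, $f$ and $u_1s_1u_2s_2t$. By Lemma~\ref{lem:ladder} there is a path $w$ from the target of $u_2$ to the target of $u_1$ which involves neither $e$ nor $f$. Then
\[
r=\rev t\;\rev{s_2}\;w\;s_1\,u_2\,s_2\,t
\]
is a loop at the target of $t$, with $\cte(r,e)=0$ and $\cte(r,f)=1$. So $(t,r)$ is an undoable test which violates ($\ci$).

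Conversely, suppose that CS$_\ci$ fails. Then there are an undoable test $(t_0,r)$ and an event $f$ such that $\cte(r,f)\neq0$ and not $e\coind f$, where $e=[t_0]$. Since $\cte(r,e)=0$ we have $f\neq e$, so Lemma~\ref{lem:flow} applies. Both endpoints of $r$ can undo $e$, so $\tau=e$ at both. By~\eqref{eq:flow},
\[
0=\cte(r,f)\bigl(\gen f-\gen{f^-}\bigr),
\]
and therefore $f^-=f$. Since $r$ involves $f$, some prefix $r_0$ of $r$ ends in a state which can undo $f$. For this prefix,~\eqref{eq:flow} reads
\[
\gen f-\gen e=\cte(r_0,e)\bigl(\gen e-\gen{e^-}\bigr).
\]
The coefficient of $\gen f$ shows that $e^-=f$.

Now start at the source of $t_0$, where $\tau=e^-=f$. By Lemma~\ref{lem:flow}(\ref{f:def}) we can follow a backward path involving neither $e$ nor $f$, and then undo $f$. We arrive at a state where $\tau=f^-=f$, so we can do the same again. Reversing the resulting path and appending $t_0$ gives a violation of NDE. This proves (1).

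For any test, ($\ci$) implies ($\iota$) under IRE, and ($\iota$) implies ($\ci$) under IEC. So (2) and (3) follow from (1).
\end{proof}

\begin{example}[WF, NFR and NDE are different]\label{ex:strict}
Give each of the following systems the empty independence relation. Each is locally reversible and satisfies IRE, IEC and UT, and so has all three liveness properties.
\begin{enumerate}
\item The chain $P_{i+1}\tran a P_i$ for $i\geq0$, from~\cite[Example~3.17]{LPU}, satisfies NFR but not WF.
\item The single transition $P\tran a P$ satisfies NDE but not NFR. So CS$_\ci$ and CS$_\iota$ hold, and CC fails.
\item The system with transitions $u:P\tran a P$ and $t:P\tran b Q$ violates NDE. The test $(t,\rev tut)$ is undoable, and satisfies neither ($\ci$) nor ($\iota$).\finex
\end{enumerate}
\end{example}

\subsection{CS and CL via the ordering of events}
Under NFR, the ordered properties coincide with those based on $\coind$.

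\begin{proposition}\label{prop:ordered}
Assume NFR. A test satisfies \textup{($\ci$)} iff it satisfies \textup{($<$)}. Consequently CS$_\ci$ and CS$_<$ hold, and CL$_<$ is equivalent to CL$_\ci$.
\end{proposition}
\begin{proof}
Let $(t_0,r)$ be a test, where $r$ ends at $R$, and put $e=[t_0]$.

Suppose that $e\coind f$, and take a square $(t,u,u',t')$ with $t\in e$ and $u\in f$. The target of $u$ is the source of $t'$, so $h_f=1$ and $h_e=0$ there. Hence $e\not<f$. This shows that ($\ci$) implies ($<$).

Suppose that ($\ci$) fails. Then $k=\cte(r,f)\neq0$ for some $f$ such that $e,f$ are dependent. In Lemma~\ref{lem:flow} we have $f^-\neq f$, since otherwise a backward path could undo $f$ twice. Equation~\eqref{eq:flow} gives
\[
\gen{\tau(R)}-\gen e=k\bigl(\gen f-\gen{f^-}\bigr).
\]
The coefficient of $\gen f$ shows that $\tau(R)=f$ and $k=1$. Hence $f^-=e$, so $e<f$, and ($<$) fails.

The remaining claims follow from Theorem~\ref{thm:safe}, since NFR implies NDE.
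\end{proof}

\section{A Local Axiom for Causal Liveness}\label{sec:local}

To check BFCIRE one needs to know, for two consecutive transitions, whether their events meet in a square anywhere in the system. We now replace it by a condition on backward paths of length two.

\begin{definition}
\textbf{Stability (ST)}: if $S\rtran b X$ and $S\rtran c Y$ with $b\neq c$, and both $X$ and $Y$ can undo the label $a$, then $S$ can undo $a$.
\end{definition}

\begin{theorem}\label{thm:local}
In a locally reversible LTSI, BFCIRE implies ST. If NFR holds, and in particular if the LTSI is pre-reversible, then ST, BFCIRE, CL$_\ci$ and CL$_<$ are all equivalent.
\end{theorem}
\begin{proof}
Assume BFCIRE, and take $S,X,Y$ as in ST. If $a\in\{b,c\}$ there is nothing to prove, so suppose not. Let $x,y$ be the backward $a$-transitions from $X,Y$, and let $u:X\tran b S$. By BTI and SP there are $X\rtran c P$ and $z:Y\rtran b P$, with $\ev(z)=[u]$. Apply Lemma~\ref{lem:strip}(\ref{s:absent}) to $x$ and $X\rtran c P$, and to $y$ and $z$. Both $x$ and $y$ are equivalent to a backward $a$-transition from $P$, which is unique by BLD. Moreover $\ev(y)\coind\ev(z)$. Hence $[x]\coind[u]$, and BFCIRE gives $x\ind u$. By Lemma~\ref{lem:consec}, $S$ can undo $a$.

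By Theorem~\ref{thm:live} and Proposition~\ref{prop:ordered}, it remains to derive BFCIRE from NFR and ST. Let $t:P\tran a Q$ and $u:Q\tran b R$, put $e=[t]$ and $f=[u]$, and suppose that $e\coind f$. Then $a\neq b$. By Lemma~\ref{lem:consec} it suffices to show that $R$ can undo $a$.

\emph{Step 1: some backward path from $R$ undoes $e$ but not $f$.}
Call a state \emph{clear} if it has a backward path which does not undo $f$ and which ends in a state where $h_e=0$. Let $x$ be a backward transition from $Z$ to $Z'$ with $\ev(x)\neq f$. We claim that $Z$ is clear iff $Z'$ is. A witness for $Z'$ can be prefixed by $x$. Conversely, let $p$ be a witness for $Z$, ending at $T$. Its residual after $x$ does not undo $f$, and it ends either at $T$ or one backward step from $T$. In both cases $h_e=0$ at its end. This proves the claim.

Take a square with sides in $e$ and $f$, and let $S$ be its final state. Undoing $e$ at $S$ leads to a state where $h_e=0$, by NFR. So $S$ is clear. Both $S$ and $R$ are targets of transitions in $f$, so by Lemma~\ref{lem:ladder} they are joined by a path which does not involve $f$. Hence $R$ is clear; let $p$ be a witness. Since $h_e(R)=h_e(Q)=1$, Lemma~\ref{lem:height} shows that $p$ undoes $e$.

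\emph{Step 2: $R$ can undo $a$.}
Let
\[
R=R_0\rtran{c_1}R_1\rtran{c_2}\cdots\rtran{c_n}R_n
\]
be the shortest prefix of $p$ ending in a state which can undo $a$. By minimality no $c_i$ is $a$. No $c_i$ is $b$ either: otherwise Lemma~\ref{lem:strip}(\ref{s:present}), applied to $\rev u$, would show that $p$ undoes $f$.

Suppose that $n>0$, and let $p_1$ be the prefix ending at $R_{n-1}$. Apply Lemma~\ref{lem:strip}(\ref{s:absent}) to $\rev u$ and $p_1$. We get $R_{n-1}\rtran b X$ and a backward path $p_1'$ from $Q$ to $X$ with the same labels as $p_1$. Applying it again to $\rev t$ and $p_1'$ shows that $X$ can undo $a$. Now $R_{n-1}\rtran b X$ and $R_{n-1}\rtran{c_n}R_n$ satisfy the hypothesis of ST. So $R_{n-1}$ can undo $a$, contradicting minimality. Hence $n=0$.
\end{proof}

Theorems~\ref{thm:count}, \ref{thm:CC}, \ref{thm:live}, \ref{thm:safe} and~\ref{thm:local}, with Proposition~\ref{prop:ordered}, prove Theorem~\ref{thm:main}. The hypothesis NFR in Theorem~\ref{thm:local} cannot be weakened to NDE.

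\begin{example}[ST and NDE do not imply BFCIRE]\label{ex:three}
Take states $0,1,2$, with forward transitions $0\tran a1\tran a2$ and $2\tran b1\tran b0$. There is exactly one square, formed by the paths $1\tran a2\tran b1$ and $1\tran b0\tran a1$. Declare its four corners independent. Then SP holds. BTI holds because the only two coinitial backward transitions are those from $1$, which form a corner. PCI holds because any diamond with two different underlying labels comes from this square.

There are two forward events, and they are coinitially independent, so NDE holds. ST holds because $0$ can undo only $b$, and $2$ can undo only $a$. But BFCIRE fails for $0\tran a1\tran b0$, since $0$ cannot undo $a$.\finex
\end{example}

\section{Case Studies}\label{sec:cases}

We apply the results to three classes of systems in which WF may fail.

\subsection{Reversible sequential systems}
Let independence be empty, and let every state have at most one backward transition. The treatment of such systems in~\cite[Section~7.8]{LPU} assumes WF. Without it, SP, BTI, PCI, IRE and IEC still hold, so all three liveness properties hold.

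Events are single transitions, and any two distinct forward events are dependent. By Theorem~\ref{thm:CC}, CC holds iff there is no forward cycle. A violation of NDE is a forward path which goes round a cycle and later leaves it. So, by Theorem~\ref{thm:safe}, each of CS$_\ci$ and CS$_\iota$ holds iff every state on a forward cycle has exactly one outgoing forward transition.

\subsection{Safe Petri nets with cycles}
Consider a Petri net with arcs of weight one. Its transition names $a$ have presets ${}^\bullet a$ and postsets $a^\bullet$. Firing $a$ forwards removes a token from each place of ${}^\bullet a$ and adds one to each place of $a^\bullet$; firing it backwards does the opposite. Take as states a set of markings which is closed under both kinds of firing, and in which no place ever holds two tokens. Two firings are independent if their names $a,b$ are different and ${}^\bullet a\cup a^\bullet$ is disjoint from ${}^\bullet b\cup b^\bullet$. Unlike the occurrence nets of~\cite[Section~7.7]{LPU}, these nets may be cyclic. No history is stored.

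\begin{lemma}\label{lem:FTI}
Suppose that, in a locally reversible LTSI, any two distinct coinitial forward transitions are independent. Then NDE holds.
\end{lemma}
\begin{proof}
Exchange the forward and backward directions. The result is again locally reversible, with the same relations $\sim$ and $\coind$. Let $e,f$ be dependent, and apply Lemma~\ref{lem:flow}(\ref{f:def},\ref{f:step}) to $\rev e,\rev f$ in the new system. In terms of the original system it says the following: all forward paths which start at the target of a transition in $f$, and which involve $e$ or $f$, agree on which of the two comes first. In a violation $u_1s_1u_2s_2t$ of NDE, the paths $s_1u_2$ and $s_2t$ disagree.
\end{proof}

\begin{proposition}
If the postsets of the net are pairwise disjoint, then CL$_\iota$, CL$_\ci$ and CL$_<$ hold. If its presets are pairwise disjoint too, as in a marked graph, then CS$_\iota$ and CS$_\ci$ also hold.
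\end{proposition}
\begin{proof}
Independence is label-generated, which gives PCI and IRE. Firings on disjoint sets of places commute, which gives SP.

For BTI, take distinct backward firings from one marking. Their names $a,b$ are different, so $a^\bullet\cap b^\bullet=\emptyset$. A place in ${}^\bullet a\cap b^\bullet$ would hold two tokens after undoing $a$, and symmetrically for ${}^\bullet b\cap a^\bullet$. Since the postsets are disjoint, $a$ and $b$ can be undone one after the other, and a place in ${}^\bullet a\cap{}^\bullet b$ would then hold two tokens. So the firings are independent, and Theorem~\ref{thm:live} applies.

If the presets are pairwise disjoint, the same argument works for forward firings. Now use Lemma~\ref{lem:FTI} and Theorem~\ref{thm:safe}.
\end{proof}

Here CC fails as soon as a non-empty forward firing sequence returns to its starting marking. So these conclusions cannot be reached by way of CC.

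\subsection{Counters as history}
Theorem~\ref{thm:count} shows that one integer per label is enough history to restore CC. Let $\mathcal L$ be locally reversible. The states of $\mathcal L^\sharp$ are the pairs $(P,v)$, where $P$ is a state of $\mathcal L$ and $v:\Lab\to\mathbb Z$ has finite support. There is a transition $(P,v)\tran a(Q,v+1_a)$ whenever $P\tran a Q$, where $1_a$ is the indicator function of $a$. Two transitions are independent iff their projections to $\mathcal L$ are.

\begin{corollary}
The LTSI $\mathcal L^\sharp$ is locally reversible and satisfies CC, CS$_\ci$ and CS$_<$. It satisfies CL$_\ci$, or equivalently CL$_<$, iff $\mathcal L$ satisfies ST.
\end{corollary}
\begin{proof}
Projection is a label-preserving bijection from the transitions leaving $(P,v)$ to those leaving $P$. Diamonds project to diamonds, and they lift to diamonds because addition is commutative. Hence SP, BTI and PCI pass to $\mathcal L^\sharp$, and ST holds in $\mathcal L^\sharp$ iff it holds in $\mathcal L$. A path $r$ from $(P,v)$ to $(Q,v')$ has $\cte(r,a)=v'(a)-v(a)$. So CC holds by Theorem~\ref{thm:count}, and NFR by Theorem~\ref{thm:CC}. Now apply Proposition~\ref{prop:ordered} and Theorem~\ref{thm:local}.
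\end{proof}

Thus SP, BTI, PCI and ST, all of which are local, suffice to obtain a causally consistent, safe and live system by adding counters.

\section{Related Work}\label{sec:related}

Causal equivalence, CC and the decomposition in Proposition~\ref{prop:known}(\ref{k:PL}) originate with Danos and Krivine~\cite{DK04}. Events as classes of transitions, and the axiom IRE, appear in the transition systems with independence of Sassone, Nielsen and Winskel~\cite{SNW96}.

The closest work is~\cite{LPU}, from which we take the framework, the six safety and liveness properties, and the Ladder Lemma. The last step of our liveness proof, which commutes a transition along a forward path, is also theirs. They obtain that path using CC and the absence of repeated events, both of which can fail here; Lemmas~\ref{lem:flow} and~\ref{lem:rollback} take their place. NFR is a variant of their property NRE, which concerns paths from initial states, and our derivation of NFR from CC follows their proof of NRE.

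Aubert, Phillips and Ulidowski~\cite{APU24}, and the same authors with Cecilia~\cite{ACPU26}, show that the events, coinitial independence, causality and conflict of a pre-reversible LTSI are determined by its transitions. Lemma~\ref{lem:square} is a version of this observation, and of the independence of diamonds in~\cite[Proposition~4.10]{LPU}. Recent applications of the axiomatic method include~\cite{MMP26,OYYM26}. Cyclic Petri nets have been given causal-consistent semantics through unfoldings and coloured tokens~\cite{MMU20} and through stored histories~\cite{PP20}. We know of no earlier axiomatic treatment of causal safety and liveness without WF.

Read backwards, a locally reversible LTSI is deterministic and persistent, and its steps commute. Such systems were studied by Keller~\cite{Kel75}, and the cycles of finite ones by Best and Darondeau~\cite{BD09}. The Strip Lemma and the first case of Theorem~\ref{thm:count} are standard arguments of that theory. Restricting a computation to two dependent letters is a standard device in trace theory~\cite{DR95}. The Flow Lemma adds that, for events, the last letter of this restriction depends only on the state, and that each letter determines its predecessor.

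Cube-shaped conditions like ST are familiar from stable models of concurrency; see, e.g.,~\cite{PSS90}. ST also corresponds to excluding the seven-element lattice which separates semimodular from modular lattices~\cite{Ste99}. Phillips and Ulidowski~\cite{PU07} sought local axioms for the transition systems of prime event structures. What Theorem~\ref{thm:local} contributes is the equivalence of ST with causal liveness, with no assumption of forward determinism. Finally, events correspond to hyperplanes of a square complex, and Example~\ref{ex:three} is an instance of what Haglund and Wise call inter-osculation~\cite{HW08}.

\section{Conclusion and Future Work}\label{sec:conclusion}

Given SP, BTI and PCI, the three main properties of causal-consistent reversibility use well-foundedness to different degrees. Liveness does not need it. Safety for events needs exactly NDE, and consistency needs exactly NFR. When consistency holds, liveness for events reduces to the local axiom ST.

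For CL$_\iota$ we have, like~\cite{LPU}, only a sufficient condition, and for CS$_\iota$ our condition is exact only under IRE and IEC. Characterising these two properties for arbitrary independence relations remains open. It would also be useful to extend the Flow Lemma to systems with irreversible actions, where a backward path may be blocked before it reaches either event.

\end{document}
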